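\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Attrition and freezing of the Interacting Growth Walk on a honeycomb lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Interacting Growth Walk (IGW) builds a self avoiding walk step by step, with a preference for contacts set by an inverse growth temperature $\beta'$. On the honeycomb lattice, IGW at $\beta'=\infty$ has been identified with the Interacting Self Avoiding Walk (ISAW) at $\beta=\ln 4$. We prove that, uniformly in $0\le\beta'\le\infty$, IGW completes $N$ steps with probability $\exp[-\Theta(\sqrt N+Ne^{-\beta'})]$. A completed walk typically has perimeter $O(\sqrt N+Ne^{-\beta'})$, and the same bound holds for its number of straight segments. At $\beta'=\infty$ it has size exponent $\nu=1/2$, $N/2-\Theta(\sqrt N)$ contacts and total entropy $O(\sqrt N)$. The effective inverse temperature of a single walk does tend to $\ln 4$, but the ensemble is not canonical. For all large $\beta'$, its overlap with ISAW at any bath temperature is exponentially small in $N$.
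\end{abstract}
\maketitle

A linear polymer is represented here by a Self Avoiding Walk (SAW) ${\cal C}=(r_0,\dots,r_N)$ starting from a fixed site of the honeycomb lattice. Two visited sites that are neighbours on the lattice, but not along the walk, form a contact. Let $n_{NN}$ be the number of contacts and $D$ the diameter of the walk. Let $L$ be its perimeter, the number of bonds from visited to unvisited sites. Counting the three bonds at each visited site gives
\begin{equation}\label{per}
L=N+3-2n_{NN}.
\end{equation}
The lattice carries three families of straight zigzag lines. A line met by the walk holds at least two perimeter bonds, so at most $L/2$ lines of each family are met. Lines of different families share two sites. Hence
\begin{equation}\label{iso}
L\ge\sqrt{2N},\qquad c\sqrt N\le D\le CL .
\end{equation}
Throughout, $c$ and $C$ are positive constants that may change from line to line. They never depend on $N$ or on a temperature, and neither do the constants in $O(\cdot)$ and $\Theta(\cdot)$. We take $N$ larger than some such constant.

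If each contact has energy $-1$, equilibrium at inverse temperature $\beta\ge0$ is described by the ISAW ensemble,
\begin{equation}
{\cal P}_N^{\rm ISAW}({\cal C})=\frac{e^{\beta n_{NN}({\cal C})}}{Q(\beta,N)},\qquad
Q(\beta,N)=\sum_{\cal C}e^{\beta n_{NN}({\cal C})}.
\end{equation}

Growth algorithms try to produce such walks one step at a time. They suffer from attrition, the loss of walks that trap themselves. Examples are the Kinetic Growth Walk (KGW) \cite{kgw} and the IGW \cite{igw}, which reduces to KGW at $\beta'=0$. On the honeycomb lattice, Poole {\it et al.} \cite{poole} matched KGW with ISAW at $\beta=\ln2$. Narasimhan {\it et al.} \cite{src} matched IGW at $\beta'=\infty$ with ISAW at $\beta=\ln4$, and proposed statistical weights for the temperatures in between. It was later recognised that IGW is not exactly canonical and misses some configurations \cite{glass,part}. In Ref.~\cite{glass} each walk is given its own inverse temperature. For the honeycomb lattice at $\beta'=\infty$ this quantity is reported to peak sharply near $1.21$, and most walks are regarded as equilibrium configurations at the peak value.

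Attrition has been studied mainly by simulation. On the square lattice the data suggest an attrition constant of the form $e^{-a\beta'}$ \cite{glass}, and a mean trapping length that grows exponentially with $\beta'$ \cite{hk}. There is an argument that KGW is eventually trapped \cite{hh}, and there are exact solutions on narrow strips \cite{ks}. We know of no rigorous result on the attrition law or the size of IGW on a full planar lattice. Our main results are Eqs.~(\ref{main1}), (\ref{main2}) and (\ref{main3}) below, and their proofs are self-contained.

The growth rule \cite{igw} is as follows. The first step is uniformly random. At time $t\ge1$ the {\it candidates} are the unvisited neighbours of $r_t$. If there is none, the walk is trapped. Otherwise a candidate is chosen with probability proportional to $e^{\beta'\mu}$, where $\mu$ is the number of contacts it would make. The case $\beta'=\infty$ is the limit of this rule. A dead end has $\mu=2$. (Only $\mu=0,1$ are listed in Ref.~\cite{src}; our proofs are unchanged if $\mu$ is capped at $1$.) Let ${\cal P}_N^{\rm IGW}({\cal C})$ be the probability of growing ${\cal C}$, and put
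\begin{equation}
P_N=\sum_{\cal C}{\cal P}_N^{\rm IGW}({\cal C}),\qquad q=e^{-\beta'}\in[0,1],\qquad \Lambda=\sqrt N+qN .
\end{equation}
Thus $P_N$ is the probability of completing $N$ steps. The IGW ensemble is the distribution ${\cal P}_N^{\rm IGW}/P_N$ of the completed walks, and ${\rm Prob}_N$ denotes probability in it.

We call a step {\it greedy} if no other candidate has a larger $\mu$, and a {\it refusal} otherwise. A time with two candidates of equal $\mu$ is a {\it toss}. A greedy step has probability at least $1/2$, and at least $1/(1+q)$ if it is not taken at a toss. A refusal has probability at most $q$, and at least $q/2$ if the two values of $\mu$ differ by one. Let $J$ and $R$ be the numbers of tosses and refusals in the first $N$ steps.

A single spiral, the familiar shape of least perimeter \cite{hara}, bounds $P_N$ from below. We call the hexagons of the lattice {\it cells}. Let ring $k$ be the rim of the patch of all cells within distance $k-1$ of a fixed cell containing $r_0$. It has $6(2k-1)$ sites, and the third bond of each points inward or outward. No two inward sites are adjacent, and there are six adjacent pairs of outward sites.

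Go once round ring 1, step out, go once round ring 2, and so on. Every ring after the first is entered at an inward site, and is therefore finished at an outward one. An outward candidate has $\mu=0$, so all the steps are greedy. Tosses occur only on entering a ring and at its six outward pairs. Every other choice between two candidates makes a contact and is followed by a forced step, so there are at most $N/2$ of these. At most $1+\sqrt{N/6}$ rings are entered. Therefore
\begin{equation}\label{low}
P_N\ge\frac1{384}\,2^{-7\sqrt{N/6}}\,(1+q)^{-N/2}\ge e^{-C\Lambda}.
\end{equation}

For the opposite bound we show that a long walk must pass up many chances of trapping itself. This strategy is a common one. The difficulty here is that a greedy walk can follow a wall or a corridor for a long time with no such chance. We get around this by following the area of a thickened copy of the walk, in the spirit of Steiner's formula for parallel sets. With the right thickening, the area can grow faster than one cell per two steps only where the walk is in danger or makes a refusal.

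We use brick wall coordinates. The site $[i,j]$ is bonded to $[i\pm1,j]$. It is also bonded to $[i,j-1]$ if $i+j$ is even, and to $[i,j+1]$ if $i+j$ is odd. For even $x+y$, the cell $(x,y)$ consists of the sites $[i,j]$ with $|i-x|\le1$ and $j\in\{y,y+1\}$. In the regular embedding the cell centres form the triangular lattice of points $(x/2,\sqrt3y/2)$. Any two sites within graph distance two share a cell.

We first need a greedy way to get trapped. Let a walk come from the far left along the row $j=0$ up to $[5,0]$, and continue through
\begin{equation}
[5,1],[6,1],[6,2],[5,2],[5,3],[4,3],[3,3],[2,3],[1,3],[1,2],[0,2],[0,1],[1,1],[2,1].
\end{equation}
This {\it noose} follows the rim of the seven cells centred at $(3,1)$. No candidate has a contact until the walk stands at $[0,1]$. There both candidates have $\mu=1$, and the step from $[1,1]$ is forced. All the steps are thus greedy. The walk is now on the cell $(3,1)$, whose six outer neighbours are visited, so it is trapped within five more steps.

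Define two routes,
\begin{align}
{\rm I}:&\quad [0,0],[-1,0],[-1,1],[-2,1],[-2,2],\dots\nonumber\\
{\rm II}:&\quad [0,0],[1,0],[1,1],[0,1],[0,2],[-1,2],\dots
\end{align}
Each goes on alternately left and up along a straight zigzag line. It ends with a rotated copy of the noose, followed by greedy steps until it is trapped. The lines are parallel to the bisector of the wedge $x\le0$, $-x\le3y$. We make them so long that the cells touched by the noose lie in this wedge and have $y\ge10$. Fix $h$ larger than the length of either route. Fix $m\ge3$ such that all cells touched by the routes have $|x|,|y|\le m$. A time is called {\it risky} if some sequence of at most $h$ greedy steps from it leaves the walk trapped.

We thicken the walk with the set of cells
\begin{equation}
K=\{(x,y):\ |x|\le3m,\ \ |x|+3|y|\le6m\}.
\end{equation}
This is a regular hexagon whose corners, rather than its sides, face the zigzag lines. Lattice symmetries map translates of $K$ to translates of $K$. Let $S_t$ be the set of cells touched by $r_0,\dots,r_t$. A translate of $K$ is {\it fresh} at time $t$ if it meets $S_t$ but not $S_{t-1}$. The only visited site on its cells is then $r_t$. Let $\Delta_t$ be the number of fresh translates, and call $t$ {\it open} if $\Delta_t\ge1$.

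Consider an open time $t$. By a lattice symmetry we may take $r_{t-1}=[0,-1]$ and $r_t=[0,0]$. A fresh translate contains the cell $(0,0)$ and neither of $(\pm1,-1)$. Let $(x,y)$ be the position of $(0,0)$ relative to its centre, with $x\ge0$ say. Then $|x-1|+3|y-1|>6m$. Since $x+y$ is even, this forces $y\le0$ and $x+3|y|=6m$. The fresh translates are therefore among
\begin{equation}
K_j=K+(-3j,\,2m-|j|),\qquad -m\le j\le m,
\end{equation}
and $\Delta_t\le2m+1$. The set $K_{-j}$ is the mirror image of $K_j$. For $j\ge0$ and $|x|,|y|\le m$,
\begin{equation}\label{Kj}
(x,y)\in K_j\iff x\le3y,\quad -x\le3y+6j,\quad x\le3(m-j).
\end{equation}
Both $[\pm1,0]$ are candidates, and their only possible contacts are $[\pm2,0]$. We make two observations.

(a) {\it If $K_j$ is fresh and $1\le j\le m$, every step of route I after the first is greedy.} At $[-1,0]$ the candidates and their other neighbours lie on the cells $(0,0)$, $(-2,0)$ and $(-3,-1)$ of $K_j$, so this is a toss. From $[-1,1]$ on, the route touches only the cells $(-k,k)$ and $(-k-2,k)$ with $k\ge0$, and those of the noose. All of these are in $K_j$ by Eq.~(\ref{Kj}). Sites visited before time $t$ are thus at distance at least three from this part of the route, and do not affect it.

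(b) {\it If $K_j$ is fresh and $0\le j<m$, the second step of route II makes no contact, and every later step is greedy.} At $[1,1]$ the candidates and their other neighbours lie on the cells $(0,0)$, $(1,1)$ and $(3,1)$ of $K_j$. So $[1,1]$ has no contact, and the choice there is a toss. From $[0,1]$ on, the route touches only $(-k,k)$ with $k\ge0$, $(2-k,k)$ with $k\ge1$, and the cells of the noose. These are again in $K_j$.

Suppose now that $t$ is open and not risky, and that $r_t$ is more than three bonds away from $r_0$. There are two possibilities.

{\it Type A: one of $[\pm2,0]$ is visited.} By reflection let it be $[2,0]$. The translates $K_j$ with $j<0$ contain the cell $(2,0)$, so they are not fresh. The first step of route II is greedy and its second step is forced. Since $t$ is not risky, (b) rules out $0\le j<m$. Only $K_m$ is fresh, and $\Delta_t=1$. As $K_m$ contains $(-2,0)$, the candidate $[-1,0]$ has no contact. The only greedy step is therefore to $[1,0]$. If it is taken, no new cell is touched, so $t+1$ is not open, and the next step is forced to $[1,1]$. The walk is following a wall.

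{\it Type B: neither of $[\pm2,0]$ is visited.} This is a toss. By (a) and its mirror image, only $K_0$ is fresh, and again $\Delta_t=1$. By (b), the second step of route II must be a refusal. So $[3,0]$ or $[2,-1]$ is visited. Neither site is $r_0$, and every visited site other than $r_0$ and $r_t$ has two visited neighbours. The neighbours $[2,0]$ and $[3,1]$ of $[3,0]$ are unvisited, the latter because $(3,1)\in K_0$. Hence $[3,0]$ is unvisited and $[2,-1]$ is visited, and so is its neighbour $[1,-1]$. By the mirror argument $[-2,-1]$ and $[-1,-1]$ are visited too.

In particular $r_{t-1}$ has a contact, and the step from it was forced. Say $r_{t-2}=[1,-1]$. Every cell of $r_{t-2}$ and of $r_{t-1}$ contains $[2,-1]$ or $[-1,-1]$, and these sites were visited before time $t-2$. Hence neither $t-2$ nor $t-1$ is open. The walk has just completed a row and is starting the next.

Route I in type A, and route II in type B, contains a single refusal, between $\mu=0$ and $\mu=1$. Including the risky times, we find that at every open time with $r_t$ more than three bonds from $r_0$, whatever the past,
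\begin{equation}\label{die}
{\rm Prob}(\text{trapped by time } t+h)\ge q\,2^{-h}.
\end{equation}

We also need a slightly wider notion than a risky time. A {\it hazard} is either a risky time, or a toss from which at most $1/q$ greedy steps, with no toss in between, lead to a risky time. (For $q=0$ there is no limit on their number.) Let $H$ be the number of hazards in the whole life of the walk.

From a hazard, follow such steps up to the first risky time, and then go greedily into the trap. This has probability at least $\frac12(1+q)^{-1/q}2^{-h}\ge p$, where $p=2^{-h-1}/e$. It passes at most $h+2$ hazards, the initial one included. Whether a time is a hazard depends only on the walk up to that time. Conditioning in turn on the walk up to hazard number $1$, $h+3$, $2h+5,\dots$, we get ${\rm Prob}(H>k(h+2))\le(1-p)^k$. Also, each step is a refusal with conditional probability at most $q$, so $\langle e^R\rangle\le e^{2qN}$. With $Y=1+H+R$, it follows that
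\begin{equation}\label{tail}
{\rm Prob}(Y\ge y)\le Ce^{-cy}+Ce^{2qN-y/2}.
\end{equation}

We next show that $Y$ controls the geometry of every $N$ step walk. Call a time $t<N$ {\it good} if it is of type A or B and the step from $r_t$ is greedy. Let $G$ be the number of good times. There are 19 sites within three bonds of $r_0$, so at most $H+R+20$ open times are not good. The number of translates of $K$ meeting $S_N$ is at least $|S_N|$, and at most $3|K|+\sum_t\Delta_t$. Hence $|S_N|\le G+CY$.

Now count the pairs made of a cell in $S_N$ and a site on it. A visited site occurs in three pairs. An unvisited site with $k$ visited neighbours occurs in at least $k$. So $6|S_N|\ge3(N+1)+L$, and
\begin{equation}\label{area}
\frac N2+\frac L6\le G+CY .
\end{equation}
Give each good time $t$ a {\it partner}, namely $t+1$ in type A and $t-1$ in type B. Partners are not open, so they are not good. They are all distinct, because $t-2$ is not open when $t$ is of type B. Thus $G\le N/2$. Call the remaining $X=N-2G$ times in $\{1,\dots,N\}$ {\it exceptional}. Equation (\ref{area}) gives
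\begin{equation}\label{LX}
L\le CY,\qquad X\le CY .
\end{equation}

A run of good type A times $u,u+2,u+4,\dots$ traces a straight zigzag line, with all its contacts on one side. To see this, use the coordinates of time $u$. The fresh translate $K_m$ contains the new cell $(0,0)$ and its two neighbours $(-2,0)$ and $(-1,1)$ on the side away from the wall. At $r_{u+2}=[1,1]$ the candidate $[0,1]$ has no contact, since its other neighbours lie on $(-1,1)$. So if $u+2$ is of type A, the contact is offered by $[2,1]$, which continues the line.

It remains to count the good type B times. Let $s<t$ be two consecutive ones, with no exceptional time between them. The time $s+1$ is not a partner, because $s$ is open and not of type A. Hence, for some $k\ge1$, the times $s+1,s+3,\dots,s+2k-1$ are good and of type A, and $t=s+2k+2$.

Use the coordinates of time $s$, reflected so that $r_{s+1}=[1,0]$. Since $[2,-1]$ is visited, the run follows the row $j=0$, and $r_{t-1}=[2k+1,0]$. The cells $(\pm1,1)$ were untouched at time $s$. The cells $(2i\pm1,1)$ were untouched at time $s+2i-1$, for $1\le i\le k$, as they are the two neighbours of the new cell away from the wall. So the sites $[i,1]$ and $[i,2]$ with $-2\le i\le2k+2$ are unvisited at time $t-1$. The contact of $r_{t-1}$ must then be $[2k+2,0]$, and $r_t=[2k+1,1]$.

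At the toss $t$ the walk could turn back along the row $j=1$. At each $[2i,1]$ with $1\le i\le k$, the candidate $[2i-1,1]$ has a contact and $[2i,2]$ has none. The step from $[2i-1,1]$ is forced. So $2k+1$ greedy steps, with no toss in between, lead to $[0,1]$. From there the rest of route II is greedy. Sites visited before time $s$ do not affect it, by (b). The sites added since then have $i\ge0$ and $j\le1$, and give no contact to any of its candidates. Therefore $t$ is a hazard whenever $t-s\le1/q$.

At most $qN$ of the gaps $t-s$ exceed $1/q$, and at most $X$ gaps contain an exceptional time. So there are at most $1+X+qN+H$ good type B times. Type A times and partners are not tosses. If $Z$ is the least number of straight zigzag segments into which the walk can be cut, we conclude that
\begin{equation}\label{JZ}
J+Z\le C(Y+qN).
\end{equation}

We can now bound $P_N$ from above. Since $N/2\le|S_N|\le3|K|+\sum_t\Delta_t$ and $\Delta_t\le2m+1$, a completed walk has at least $cN$ open times. Select them in order, skipping those within three bonds of $r_0$ and those within $h$ steps of the last one selected. At least $cN$ are selected, and applying Eq.~(\ref{die}) at each gives $P_N\le e^{-cqN}$.

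By Eqs.~(\ref{iso}) and (\ref{LX}), a completed walk also has $Y\ge c_1\sqrt N$ for a constant $c_1>0$. If $qN\le c_1\sqrt N/8$, Eq.~(\ref{tail}) gives $P_N\le e^{-c\sqrt N}$. Otherwise $qN\ge c\Lambda$, and we use the previous bound. Together with Eq.~(\ref{low}), this proves the attrition law
\begin{equation}\label{main1}
e^{-C(\sqrt N+Ne^{-\beta'})}\ \le\ P_N\ \le\ e^{-c(\sqrt N+Ne^{-\beta'})},\qquad 0\le\beta'\le\infty .
\end{equation}
Dividing Eq.~(\ref{tail}) by the lower bound on $P_N$, and using Eqs.~(\ref{iso}), (\ref{LX}) and (\ref{JZ}), we get for the same range of $\beta'$
\begin{equation}\label{main2}
{\rm Prob}_N\,(L+D+Z+J+R\ge y)\le e^{-cy}\qquad\text{for all } y\ge C(\sqrt N+Ne^{-\beta'}).
\end{equation}
We look first at the two ends of the temperature range.

\medskip\noindent
Case 1 : $\beta'=\infty$

\medskip
Here $P_N=e^{-\Theta(\sqrt N)}$. The walk is trapped with probability one, although the attrition constant $\lim(-N^{-1}\ln P_N)$ is zero. By Eqs.~(\ref{per}), (\ref{iso}) and (\ref{main2}), all but a fraction $e^{-c\sqrt N}$ of the ensemble satisfies
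\begin{equation}\label{zero}
D=\Theta(\sqrt N),\qquad n_{NN}=\frac N2-\Theta(\sqrt N),\qquad Z+J=O(\sqrt N).
\end{equation}
The exponential tail also gives $\langle D^2\rangle=\Theta(N)$ in the ensemble, so $\nu=1/2$.

A walk that can be grown has probability $\frac13 2^{-J}$. The entropy of the whole ensemble is therefore $\ln(3P_N)+\langle J\rangle\ln2=O(\sqrt N)$. Following Ref.~\cite{glass}, define the inverse temperature $\hat\beta$ of a walk by ${\cal P}_N^{\rm IGW}=\frac13 2^{-(N-1)}e^{\hat\beta n_{NN}}$. For the walks of Eq.~(\ref{zero}),
\begin{equation}
\hat\beta=\frac{N-1-J}{N+3-L}\,\ln4=\ln4+O(N^{-1/2}).
\end{equation}
In this sense the value $\ln4$ of Ref.~\cite{src} is correct, and the reported peak near $1.21$ cannot be the long chain limit. It does not follow that the ensemble is canonical, because every walk with a refusal has probability zero.

\medskip\noindent
Case 2 : $\beta'=0$

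\medskip
A step is now forced exactly when the current site has made a contact, and is otherwise a fair choice. Thus ${\cal P}_N^{\rm IGW}=\frac13 2^{-(N-1)}2^{\,n_{NN}-\mu_N}$, where $\mu_N\le2$ counts the contacts of $r_N$. Up to this end factor we have ISAW at $\beta=\ln2$, as found in Ref.~\cite{poole}. Equation (\ref{main1}) says that the attrition is exponential.

\medskip
For $0<\beta'<\infty$, Eqs.~(\ref{low}) and (\ref{main1}) give
\begin{equation}
c\,e^{-\beta'}\le\liminf_{N\to\infty}\frac{-\ln P_N}{N}\le\limsup_{N\to\infty}\frac{-\ln P_N}{N}\le\frac12\ln\left(1+e^{-\beta'}\right).
\end{equation}
On this lattice the form $e^{-a\beta'}$ therefore holds up to constant factors, with $a=1$. The decay of $P_N$ changes from stretched exponential to exponential at $N$ of order $e^{2\beta'}$, and up to that length $D=\Theta(\sqrt N)$. Longer walks have $\frac12-O(e^{-\beta'})$ contacts per step. The mean trapping length $\sum_{N\ge1}P_N$ is bounded uniformly in $\beta'$, in contrast with the exponential growth seen on the square lattice \cite{hk}.

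We finally compare the two ensembles. For this we need exponentially many compact SAWs. Their entropy is known from the Bethe ansatz \cite{bsy}, but an elementary bound is enough.

Every site lies on exactly one of the cells $\langle a,b\rangle=(3a,a+2b)$. Regard each of these as a loop of six bonds. The cell $(3a-1,a+2b-1)$ shares alternate bonds with $\langle a,b\rangle$, $\langle a-1,b\rangle$ and $\langle a,b-1\rangle$. Let the switch $\sigma(a,b)$ replace these three bonds by the other three bonds of that cell. If they lay on three different loops, the switch merges the loops into one. Different switches act on disjoint cells.

Divide the cells $\langle a,b\rangle$ with $1\le a,b\le2n$ into $2\times2$ blocks, each labelled by its largest $a$ and $b$. Start from the loop $\langle0,2\rangle$, and absorb the blocks row by row, in order of increasing $a$ and $b$. To absorb a block, apply either $\sigma(a-1,b)$ or $\sigma(a,b-1)$, and then $\sigma(a,b)$. The first option works if $\langle a-2,b\rangle$ is already on the large loop, and the second if $\langle a,b-2\rangle$ is. One of them always works, and both work when $a,b\ge4$. This gives $2^{(n-1)^2}$ different loops through the same $M=24n^2+6$ sites, and this set of sites has perimeter $O(n)$.

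Take the least $n$ with $M>N$, so that $M-N=O(\sqrt N)$. Follow each loop for $N$ steps from a fixed site. A given walk comes from at most $2^{M-N}$ loops, and it has $L=O(\sqrt N)$. By Eq.~(\ref{per}),
\begin{equation}\label{Q}
Q(\beta,N)\ge2^{N/24-C\sqrt N}\,e^{\beta(N/2-C\sqrt N)}.
\end{equation}
In particular, the expression $\frac13 2^{-(N-1)}4^{n_{NN}}$ proposed in Ref.~\cite{src} has an exponentially large sum over all SAWs. Since $n_{NN}\le(N+3)/2$, Eq.~(\ref{Q}) also shows that ${\cal P}_N^{\rm ISAW}({\cal C})\le2^{-N/25}$ for every ${\cal C}$, provided $0\le\beta\le c\sqrt N$.

Let ${\cal G}_N$ be the set of $N$ step SAWs with $J\le\delta N$ and $R\le\delta N$. A walk is determined by its first step, the times of its refusals and the outcomes of its tosses. Hence $|{\cal G}_N|\le3\cdot2^{\delta N}\sum_{k\le\delta N}\binom Nk$, which is at most $2^{N/50}$ for a small fixed $\delta>0$. If $\beta'$ is at least a sufficiently large constant $\beta_0$, Eq.~(\ref{main2}) applies with $y=\delta N$. So for all $\beta_0\le\beta'\le\infty$ and all $0\le\beta\le c\sqrt N$,
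\begin{equation}\label{main3}
{\rm Prob}_N({\cal G}_N)\ge1-e^{-cN},\qquad
\sum_{{\cal C}\in{\cal G}_N}{\cal P}_N^{\rm ISAW}({\cal C})\le2^{-N/50}.
\end{equation}
A single set of walks thus carries almost all of the IGW ensemble and almost none of the canonical one, at every fixed bath temperature. Statistical weights cannot repair this with a sample of subexponential size. With probability tending to one, such a sample lies entirely in ${\cal G}_N$, and any normalised weighting of it assigns probability one to that set.

In conclusion, we have determined the order of $\ln P_N$ for IGW on the honeycomb lattice, uniformly in the length and the growth temperature. At zero growth temperature the completed walks have $\nu=1/2$, the largest possible contact density and no entropy per step. The correspondence with ISAW holds at $\beta'=0$, but fails exponentially at all low growth temperatures, including $\beta'=\infty$. We have not found the sharp constants in Eq.~(\ref{main1}). Nor have we decided whether $D$ stays of order $\sqrt N$ when $\beta'$ is large but finite and $N\gg e^{2\beta'}$.

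\end{document}
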